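# A short proof of global well-posedness for the derivative NLS below mass 4π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M,P,E$ be the mass, momentum and energy of the derivative nonlinear Schrödinger equation. By completing one square, we show that every $u\in H^1(\mathbb R)$ satisfies
$$(4\pi-M)\,\|u\|_\infty^4\le 16P\,\|u\|_\infty^2+64E .$$
This gives Wu's theorem on global well-posedness and uniform $H^1$ bounds for mass below $2\pi+\varepsilon_*$, and also his later extension to mass below $4\pi$, with explicit constants. The proof uses no compactness, no ground state, no sharp Gagliardo–Nirenberg inequality and no integrability. The number $\pi$ enters through the area of a half-disc.

## 1. Introduction

We consider
$$i u_t+u_{xx}=i\,(|u|^2u)_x,\qquad u(0)=u_0\in H^1(\mathbb R). \tag{1}$$
Write $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u u_x)$. The mass, momentum and energy are
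$$M=\int\rho\,dx,\qquad P=\int\Big(j-\tfrac12\rho^2\Big)dx,\qquad E=\int\Big(|u_x|^2-\tfrac32\rho j+\tfrac12\rho^3\Big)dx .$$
These are the quantities $M,P_D,E_D$ of [14].

The only result quoted in the proof of the main theorem is the standard local theory of Hayashi and Ozawa [9, 10]. It is also the starting point of [14].

**Local theory.** *For each $R>0$ there is $T(R)>0$ such that (1) is well-posed in $H^1$ on $[-T(R),T(R)]$ for all data with $\|u_0\|_{H^1}\le R$. The solution is continuous in time with values in $H^1$, and it conserves $M$, $P$ and $E$.*

In particular, a solution whose $H^1$ norm is bounded on its maximal interval of existence is global.

Our aim is a simple proof of the main theorem of [14].

**Theorem A** (Wu [14, Theorem 1.1]). *There is $\varepsilon_*>0$ such that (1) is globally well-posed in $H^1(\mathbb R)$ for data with $M(u_0)<2\pi+\varepsilon_*$, and*
$$\|u\|_{L^\infty_tH^1_x}\le C(\varepsilon_*,\|u_0\|_{H^1}).$$

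### Previous results and proofs

Hayashi and Ozawa [10] proved global well-posedness for $M<2\pi$. The following arguments go beyond $2\pi$.

* **Wu [14]** argues by contradiction. A profile decomposition and the uniqueness of Gagliardo–Nirenberg optimizers show that an unbounded solution comes close to a rescaled ground state. This violates conservation of momentum. The value of $\varepsilon_*$ is not explicit.

* **Wu [15]** reaches $M<4\pi$, again by contradiction. He uses the sharp inequality
$$\|f\|_6\le 3^{1/6}(2\pi)^{-1/9}\,\|f\|_4^{8/9}\|f_x\|_2^{1/9}, \tag{2}$$
quoted from Agueh [1].

* **Guo and Wu [7, §2]** turn this into a direct estimate, which is the simplest earlier proof that I know. They apply (2) to a gauged and modulated copy of the solution and maximize a cubic polynomial in $\|u\|_6^6/\|u\|_4^8$. A suitable choice of the modulation then bounds $\|u\|_4$, and a second use of (2) gives the $H^1$ bound. The threshold comes from the exact constant in (2), which is imported.

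* **Fukaya, Hayashi and Inui [6]** avoid (2). They use instead a variational characterization of the solitons, proved by concentration compactness. They also treat $M=4\pi$ with $P<0$, and rapidly oscillating data of any mass.

* **Bahouri and Perelman [2]** remove the mass restriction in $H^{1/2}(\mathbb R)$, and **Harrop-Griffiths, Killip, Ntekoume and Vişan [8]** prove global well-posedness in $L^2(\mathbb R)$. These are the strongest results on the line. Their proofs rely on complete integrability and are far longer.

On the circle, the threshold $4\pi$ is due to Mosincat and Oh [12]. Bahouri and Perelman [3] recently removed the mass restriction there, again using integrability.

### What is new

The threshold $4\pi$ is not new. The contribution of this note is the following inequality, which I have not found in the literature, and the resulting proof of Theorem A by one-variable calculus.

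**Lemma 1.** *Let $u\in H^1(\mathbb R)$ and $h=\|u\|_\infty^2$. Then*
$$64E+16Ph+Mh^2\ \ge\ 4\pi h^2. \tag{3}$$

**Theorem 2.** *Equation (1) is globally well-posed in $H^1(\mathbb R)$ for data with $\delta:=4\pi-M(u_0)>0$. For all $t\in\mathbb R$,*
$$\|u(t)\|_\infty^4\le K:=\frac{256P^2}{\delta^2}+\frac{128E}{\delta},\qquad \|u_x(t)\|_2^2\le 2E+\tfrac54MK, \tag{4}$$
*where $M,P,E$ are evaluated at $u_0$. In particular, Theorem A holds for every $\varepsilon_*\in(0,2\pi)$.*

Section 2 contains the whole proof. Section 3 credits the ingredients and records some by-products.

## 2. The proof

**Proof of Lemma 1.** Put
$$w=8u_x+i(h-6\rho)u .$$
Then
$$|w|^2=64|u_x|^2+16(h-6\rho)j+h^2\rho-12h\rho^2+36\rho^3 .$$
Adding $4\rho^2(h-\rho)$ to both sides and integrating gives
$$64E+16Ph+Mh^2=\int\Big(|w|^2+4\rho^2(h-\rho)\Big)dx. \tag{5}$$

Since $\operatorname{Re}(\bar uw)=4\rho_x$, we have $\sqrt\rho\,|w|\ge4|\rho_x|$. Since $0\le\rho\le h$, the inequality $a^2+b^2\ge2ab$ yields
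$$|w|^2+4\rho^2(h-\rho)\ \ge\ 4|w|\,\rho\sqrt{h-\rho}\ \ge\ 16\sqrt{\rho(h-\rho)}\;|\rho_x| . \tag{6}$$

The function $\rho$ is absolutely continuous and tends to $0$ at $\pm\infty$, so it attains the value $h$ at some point $x_0$. Use $|\rho_x|\ge\rho_x$ on $(-\infty,x_0)$ and $|\rho_x|\ge-\rho_x$ on $(x_0,\infty)$. The chain rule gives
$$16\int\sqrt{\rho(h-\rho)}\;|\rho_x|\,dx\ \ge\ 32\int_0^h\sqrt{s(h-s)}\,ds=4\pi h^2, \tag{7}$$
because the last integral is the area $\pi h^2/8$ of a half-disc of diameter $h$. Combining (5), (6) and (7) proves (3). ∎

**Proof of Theorem 2.** Fix a time $t$ in the maximal interval of existence, and let $h=\|u(t)\|_\infty^2$. By Lemma 1 and the conservation laws,
$$\delta h^2\le16Ph+64E\le\frac\delta2h^2+\frac{128P^2}{\delta}+64E .$$
Hence $h^2\le K$. Next,
$$\tfrac32\rho|j|\le\tfrac32\rho^{3/2}|u_x|\le\tfrac12|u_x|^2+\tfrac98\rho^3,$$
so the definition of $E$ gives
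$$\|u_x(t)\|_2^2\le2E+\tfrac54\int\rho^3\,dx\le2E+\tfrac54Mh^2 .$$
This proves (4) on the maximal interval, and global well-posedness follows from the local theory.

Finally, let $0<\varepsilon_*<2\pi$ and $M(u_0)<2\pi+\varepsilon_*$. Then $\delta>2\pi-\varepsilon_*$. Since $\|u_0\|_\infty\le\|u_0\|_{H^1}$, the numbers $M$, $|P|$ and $|E|$ are bounded by polynomials in $\|u_0\|_{H^1}$. Thus (4) and conservation of mass give $\|u\|_{L^\infty_tH^1_x}\le C(\varepsilon_*,\|u_0\|_{H^1})$, which is Theorem A. ∎

## 3. Remarks and by-products

Nothing in this section is needed for Theorem 2.

### 3.1. Where the proof comes from

The idea of using the momentum is Wu's [14]. The square in (5) is $|w|^2=64|\phi_x|^2$, where
$$\phi=\exp\Big(i\alpha x-\tfrac{3i}4\int_{-\infty}^x\rho\,dy\Big)u,\qquad \alpha=\frac h8 .$$
So $w$ encodes the gauge transformation of Hayashi and Ozawa [10], together with the modulation $e^{i\alpha x}$ that is used in [15, 7] following Banica [4]. Bounding a sum of two squares from below by an exact derivative is the classical device of Bogomolny [5]. Closely related arguments underlie Sz.-Nagy's sharp one-dimensional inequalities [13].

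The new step is to estimate the maximum of $|u|^2$ and to tie $\alpha$ to that maximum. For a general $\alpha$, the second term in (5) becomes $4\rho^2(8\alpha-\rho)$. The value $\alpha=h/8$ is the smallest for which this term is nonnegative everywhere. With this choice there is no negative term left to control, so no interpolation inequality is needed.

### 3.2. Sharpness

For $c>0$, let $u=\sqrt\rho\,e^{i\theta}$ with
$$\rho=\frac{4c}{1+c^2x^2},\qquad\theta_x=\tfrac34\rho-\tfrac c2 .$$
This is the profile of the algebraic soliton. Here $h=4c$, $w=8(\sqrt\rho)_xe^{i\theta}$, and
$$|w|^2=\frac{256c^5x^2}{(1+c^2x^2)^3}=4\rho^2(h-\rho).$$
So equality holds in (6). It also holds in (7), since $\rho$ is monotone on each half-line. Hence (3) is an equality.

Direct integration gives $M=4\pi$ and $\int\rho^2\,dx=8\pi c$, so $P=\frac14\int\rho^2\,dx-\frac c2M=0$. Equality in (3) then forces $E=0$. Since $h=4c$ is arbitrary, we recover the known fact that $M,P,E$ alone do not control all functions of mass $4\pi$.

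### 3.3. Mass $4\pi$ and above

Lemma 1 has no mass restriction. It therefore also gives short proofs of Corollaries 1.4 and 1.5 of [6] for equation (1).

**Corollary 3.** *The solution of (1) is global and bounded in $H^1$ in each of the following cases:*

(a) *$M(u_0)=4\pi$ and $P(u_0)<0$;*

(b) *$u_0=e^{-ikx}\psi$, where $\psi\in H^1(\mathbb R)$ is arbitrary and $k\ge k_0(\psi)$ is large.*

**Proof.** The estimate $\|u_x\|_2^2\le2E+\frac54Mh^2$ from Section 2 holds for any mass. So it suffices to bound $h(t)=\|u(t)\|_\infty^2$. The polynomial
$$q(s)=64E+16Ps+(M-4\pi)s^2$$
does not depend on $t$, and Lemma 1 says that $q(h(t))\ge0$.

In case (a), this reads $h(t)\le4E/|P|$.

In case (b), we have $M=M(\psi)$, $P=-kM+O(1)$ and $E=k^2M+O(k)$, with constants depending on $\psi$. Hence $q(8k)=-256\pi k^2+O(k)$. For large $k$ we thus have $q(8k)<0$ and $h(0)=\|\psi\|_\infty^2<8k$. The continuous function $h(t)$ can never equal $8k$, so it stays below $8k$. ∎

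### 3.4. The circle

The same argument proves the theorem of Mosincat and Oh [12], although (2) fails on the circle. Let $u\in H^1(\mathbb R/L\mathbb Z)$, and define $M,P,E$ by integrating over one period. Put
$$h=\max\rho,\qquad\ell=\min\rho,\qquad w=8u_x+i(h+\ell-6\rho)u .$$
Over one period, $\rho$ goes from $\ell$ to $h$ and back. Steps (5)–(7) become
$$\begin{aligned}
64E+16P(h+\ell)+M(h-\ell)^2&=\int\Big(|w|^2+4\rho(\rho-\ell)(h-\rho)\Big)dx\\
&\ge16\int\sqrt{(\rho-\ell)(h-\rho)}\;|\rho_x|\,dx\ \ge\ 4\pi(h-\ell)^2 .
\end{aligned}$$
Since $0\le\ell\le M/L$, the oscillation $d=h-\ell$ satisfies
$$(4\pi-M)\,d^2\le16|P|\,d+\frac{32|P|M}{L}+64E .$$
For $M<4\pi$ this bounds $h\le d+M/L$ in terms of $L$ and the conserved quantities. As before, $\|u_x\|_2^2\le2E+\frac54Mh^2$.

By Herr's local theory [11], the periodic problem is locally well-posed in $H^1$, conserves $M,P,E$, and its solutions continue as long as the $H^1$ norm stays bounded. Global well-posedness for $M<4\pi$ follows.
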